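\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\scrI}{{\mathscr I}}
\newcommand{\scrH}{{\mathscr H}}
\newcommand{\scrP}{{\mathscr P}}
\newcommand{\scrExt}{{\mathscr{E}\kern -.9pt xt}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\id}{{\mathit{id}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
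\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Del Pezzo subvarieties of abelian varieties]{Del Pezzo subvarieties of abelian varieties\\ and the Schottky problem for Pryms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of positive dimension and codimension at least two in an indecomposable principally polarized abelian variety. Suppose that its ideal sheaf has higher cohomology for only finitely many twists by line bundles of class $2\theta$. We show that either $X$ is a generic vanishing subscheme, or up to a translation the Fourier--Mukai transform of $\scrI_X(\Theta)$ is again a twisted ideal sheaf. In the second case $X$ is symmetric and Gorenstein, has twice the minimal class, and its theta dual has the same properties. Applications include a characterization of Prym varieties, the bound $g\leq 10$ and the del Pezzo lattices for smooth surfaces, and a description of the log canonical centres of divisors of class $2\theta$.
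\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

One approach to the Schottky problem is to recognize special abelian varieties by the subvarieties that they contain. For Jacobians and for intermediate Jacobians of cubic threefolds these are the subvarieties of minimal class, which behave much like the varieties of minimal degree in projective space. In projective geometry the next case is that of del Pezzo varieties. In this paper we identify their counterpart on abelian varieties, using the convolution product of coherent sheaves. The main point is that a weak finiteness condition, with no assumption on degrees or singularities, forces a rigid self-dual structure. In the second half of the paper we apply this to curves, to surfaces and to singularities of divisors.

\medskip

Let $(A,\Theta)$ be a complex principally polarized abelian variety (ppav) of dimension~$g$, with $\Theta$ symmetric. Put $\theta=[\Theta]$ and $\theta_k=\theta^k/k!$. Subvarieties are always reduced and irreducible. A closed subscheme $X\subset A$ is a {\em generic vanishing subscheme} if for each $i>0$ the locus of all $P\in \Pic^0(A)$ with $H^i(A,\scrI_X(\Theta)\otimes P)\neq 0$ has codimension at least $i$. Pareschi and Popa~\cite{PP} have shown that if such a subscheme is geometrically nondegenerate of dimension $d$, then it has the minimal class $\theta_{g-d}$, and its {\em theta dual}
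\[
 V(X) \;=\; \{\, a\in A \mid X+a\subseteq \Theta \,\}
\]
is a generic vanishing subscheme of dimension $g-1-d$. This links Debarre's conjecture on minimal classes~\cite{DebarreMin} to decompositions $\Theta=X+Y$, which have been studied by Schreieder~\cite{SchCurve,SchDec} and, via convolution and Tannaka groups, by Kr\"amer~\cite{Kraemer}. The only expected examples with $1\leq d\leq g-2$ on indecomposable ppav's are the loci $\pm W_d$ in Jacobians and the Fano surfaces of cubic threefolds.

\medskip

Prym varieties do not show up in this picture. To see where they belong, consider the set
\[
 S(X) \;=\; \bigl\{\, P\in \Pic^0(A) \mid H^i(A,\scrI_X(2\Theta)\otimes P)\neq 0 \;\textnormal{ for some } i>0 \,\bigr\}.
\]
It is empty for generic vanishing subschemes~\cite{PP}, and on indecomposable ppav's the converse has recently been proved by Meng and Popa~\cite{MP} and by Huang and Jiang~\cite{HJ}. For Abel--Prym curves it is a single point, by the work of Casalaina-Martin, Lahoz and Viviani~\cite{CMLV}. So it is natural to ask what happens when $S(X)$ is finite. Let $\Phi$ denote the Fourier--Mukai transform, where $A$ is identified with its dual. We say that two nonempty closed subschemes $X,Y\subset A$ of dimensions $d$ and $g-2-d$ form a {\em dual pair} if
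\[
 \Phi(\scrI_X(\Theta)) \;\simeq\; \scrI_Y(\Theta)[-d-1],
\]
and we call any translate of such an $X$ a {\em del Pezzo subscheme}. Our main result is

\begin{introthm}[=\ref{thm:main}] \label{intro:main}
Let $(A,\Theta)$ be indecomposable and $X\subset A$ a subvariety with $1\leq \dim X\leq g-2$. Then $S(X)$ is finite if and only if $X$ is a generic vanishing subscheme or a del Pezzo subscheme.
\end{introthm}

The second alternative is as restrictive as the first:

\begin{introthm}[$\subset$ \ref{prop:duality}, \ref{prop:cohomology}] \label{intro:duality}
Let $(X,Y)$ be a dual pair with $\dim X=d$. Then $(Y,X)$ is a dual pair, we have $V(X)=Y$ and $S(X)=\{\scrO_A\}$, and $X=-X$ is Gorenstein with
\[
 \omega_X \;\simeq\; \scrO_X(2\Theta) \quad \textnormal{\em and} \quad [X] \;=\; 2\,\theta_{g-d}.
\]
\end{introthm}

The simplest dual pair consists of two points and an intersection of two translates of the theta divisor. Another example is the surface $C-C$ in the Jacobian of a nonhyperelliptic curve, whose dual is supported on $\Sing(\Theta)$. For curves and in codimension three we get the analog for Prym varieties of the characterization of Jacobians in~\cite{PP}:

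\begin{introthm}[=\ref{thm:prym}]
Let $(A,\Theta)$ be indecomposable with $g\geq 4$. If it contains a subvariety $X$ of dimension $1$ or $g-3$ for which $S(X)$ is finite and nonempty, then it is the Prym variety of an involution on a connected Gorenstein curve of arithmetic genus $2g+1$. If this curve is smooth, the involution has no fixed points. Conversely, if $(A,\Theta)$ is the Prym variety of a free involution on a smooth nonhyperelliptic curve, then the Abel--Prym curve and its theta dual are del Pezzo subschemes.
\end{introthm}

Thus the theta duality between Abel--Prym curves and the Prym--Brill--Noether loci $V^2$ in~\cite{CMLV,LN} is one instance of a general phenomenon. The name {\em del Pezzo} is also justified by the case of smooth surfaces:

\begin{introthm}[=\ref{thm:surface}] \label{intro:surface}
Let $(X,Y)$ be a dual pair where $X$ is a smooth surface. Then $g\leq 10$. The involution $-1$ acts freely on $X$, and up to the sign of the form, the vanishing lattice of $X/{\pm 1}$ is the orthogonal complement of a root lattice $A_{g-2}$ in~$E_8$.
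\end{introthm}

For $g=4,5,6,7$ these are the lattices $E_6$, $D_5$, $A_4$, $A_2\oplus A_1$ of del Pezzo surfaces of degree $g-1$. The first of them was found by Kr\"amer~\cite{KraemerE6} for intersections of two theta divisors on abelian fourfolds. For $g=10$ the surface must have $q=10$, $p_g=101$ and $K^2=720$, which are the invariants of the Fano surface of a quartic double solid~\cite{WeltersFano}. This suggests that the bound is sharp, but we have not checked that this surface is del Pezzo.

\medskip

On simple abelian varieties, Hodge theory makes the hypothesis of theorem~\ref{intro:main} automatic for log canonical centres. For divisors of class $\theta$ the singularities are controlled by the theorems of Koll\'ar and Ein--Lazarsfeld~\cite{EL}. For the class $2\theta$ we obtain:

\begin{introcor}[=\ref{cor:lc}]
Let $A$ be simple and $D\equiv 2\Theta$ an effective $\bbQ$-divisor such that $(A,D)$ is log canonical. Then every log canonical centre of dimension $1\leq d\leq g-2$ has the class $\theta_{g-d}$ or $2\,\theta_{g-d}$. If $(A,\Theta)$ is very general with $g\geq 7$, every centre is a point, a divisor or an intersection of two possibly infinitely near translates of $\Theta$.
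\end{introcor}

The proof of theorem~\ref{intro:main} starts from the key observation of~\cite{MP,HJ}: The commutativity constraint acts trivially on the convolution square of $\scrO_A(\Theta)$. When $S(X)$ is empty, this makes a certain evaluation map vanish. In our case the map factors over a complex of finite length. By varying the point of evaluation we get a global differential operator on $X$. Its symbol must be constant, and this forces it to have order zero and rank one. The rest is the acyclicity lemma.

\medskip

Let us say what is not proved here. We do not classify the ppav's that contain del Pezzo subschemes of dimension $2\leq d\leq g-4$. Nor do we claim that twice the minimal class alone implies our hypothesis; for curves of this class see Welters~\cite{WeltersTwice}.

\section{Dual pairs} \label{sec:pairs}

In this section we draw the formal consequences of the duality and give a criterion to recognize it. Here $(A,\Theta)$ can be any ppav.

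\subsection{The Fourier--Mukai transform} \label{sec:fm}

Put $L=\scrO_A(\Theta)$, and let $m:A\times A\to A$ be the addition. We use the Poincar\'e bundle $\scrP=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}$, so that its restriction $P_a$ to $A\times \{a\}$ satisfies $L\otimes P_a\simeq \scrO_A(\Theta-a)$. Let $\vartheta_a$ be a nonzero section of this last bundle. For bounded complexes of coherent sheaves put
\[
 \Phi(E) \;=\; Rp_{2*}(p_1^*E\otimes \scrP) \quad \textnormal{and} \quad E*E' \;=\; Rm_*(E\boxtimes E').
\]
Tensor products and fibers of complexes are derived, and $\bbD$ is the derived dual. The fiber of $\Phi(E)$ at $a$ is $R\Gamma(A,E\otimes P_a)$. By~\cite{Mukai} we have
\[
 \Phi\circ \Phi \simeq (-1)^*[-g], \quad
 \Phi(E*E')\simeq \Phi(E)\otimes \Phi(E'), \quad
 \Phi(L)\simeq L^{-1}, \quad \Phi(L^{-1})\simeq L[-g],
\]
and $\Phi$ sends a sheaf of finite length $n$ to a homogeneous vector bundle of rank $n$. On cohomology it gives isomorphisms $H^{2g-2j}(A,\bbQ)\simeq H^{2j}(A,\bbQ)$ with $\theta_{g-j}\mapsto (-1)^j\theta_j$, see~\cite[ch.~16]{BL}.

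\medskip

For a closed subscheme $X\subset A$ of dimension $d$ and codimension $c=g-d\geq 2$, we will always write
\[
 F \;=\; \scrI_X\otimes L, \qquad M\;=\; L|_X, \qquad K \;=\; \Phi(F).
\]
The fibers of $K$ have cohomology only in degrees $0,\dots,d+1$, so locally $K$ is a complex of vector bundles in these degrees. The same holds for $\Phi(M)$ with the degrees $0,\dots,d$. Dualizing the triangle $K\to L^{-1}\to \Phi(M)$, we see that
\begin{equation} \label{eq:thetadual}
 \scrH^0(\bbD K) \;\simeq\; L\otimes \scrO_{V(X)},
\end{equation}
where $V(X)$ is the scheme that represents the condition $X+a\subseteq \Theta$, see~\cite{PP,GuL}.

For $z\in A$ put $\sigma_z(x)=z-x$ and $L_z=L\otimes \sigma_z^*L\simeq L^2\otimes P_{-z}$. We view $S(X)$ as the set of all $z\in A$ for which $\scrI_X\otimes L_z$ has higher cohomology. The fiber of $F*L$ at $z$ is $R\Gamma(A,\scrI_X\otimes L_z)$. Since $F*L\simeq (-1)^*\Phi(K\otimes L^{-1})[g]$, it follows that
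\begin{equation} \label{eq:level2}
 H^i(A,\scrI_X\otimes L_z) \;\simeq\; H^{i+g}(A,K\otimes L^{-1}\otimes P_{-z})
 \quad \textnormal{for all } i\in \bbZ.
\end{equation}

\subsection{Duality}

For the rest of the paper we fix the following terminology.

\begin{defn}
Two nonempty closed subschemes $X,Y\subset A$ of dimensions $d$ and $e=g-2-d$ form a {\em dual pair} if $K\simeq \scrI_Y\otimes L\,[-d-1]$. A {\em del Pezzo subscheme} is a translate of a member of a dual pair.
\end{defn}

\begin{prop} \label{prop:duality}
If $(X,Y)$ is a dual pair, then so is $(Y,X)$. The scheme $X$ is Gorenstein of pure dimension $d$, and
\[
 X=-X, \qquad V(X)=Y, \qquad \omega_X\simeq L^2|_X, \qquad \ch(M)=2\sum_{i\geq 0}\theta_{c+2i}.
\]
In particular $[X]=2\,\theta_c$.
\end{prop}

{\em Proof.} By the bound on the amplitude of $K$, the sheaf $\scrO_Y$ has projective dimension at most $d+2=g-e$. So $Y$ is Cohen--Macaulay of pure dimension $e$, and \eqref{eq:thetadual} gives
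\[
 \omega_Y\otimes L^{-1} \;\simeq\; \scrExt^{d+1}(\scrI_Y\otimes L,\scrO_A) \;\simeq\; \scrH^0(\bbD K) \;\simeq\; L\otimes \scrO_{V(X)}.
\]
The annihilator of $\omega_Y$ is $\scrI_Y$. Hence $V(X)=Y$, and $Y$ is Gorenstein with $\omega_Y\simeq L^2|_Y$.

By Fourier inversion $(Y,-X)$ is a dual pair, so $V(Y)=-X$. But $X+Y\subseteq \Theta$ also shows $X\subseteq V(Y)$. Thus $X=-X$, and the above applies to $(Y,X)$. Finally, for $j\leq d$ we have $\ch_j(K)=(-1)^{d+1}\theta_j$ and hence $\ch_{g-j}(F)=(-1)^{d+1+j}\theta_{g-j}$. Subtracting this from $\ch_{g-j}(L)=\theta_{g-j}$ we get the last formula. \qed

\begin{prop} \label{prop:cohomology}
Let $(X,Y)$ be a dual pair, and let $\iota$ denote the involution $-1$.
\begin{enumerate}
\item We have $S(X)=\{0\}$.
\item For any $P\in \Pic^0(A)$ the map $H^j(A,P)\to H^j(X,P)$ is bijective for $j<d$ and injective for $j=d$.
\item Let $d\geq 1$, and let $R\subseteq H^0(X,\omega_X)$ be the image of $H^0(A,L^2)$. Then $R$ is the $(-1)^{d+1}$-eigenspace for the natural action of $\iota$ on $H^0(X,\omega_X)$, and Serre duality identifies the $(-1)^d$-eigenspace with $H^d(A,\scrO_A)^\vee$.
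\end{enumerate}
\end{prop}

{\em Proof.} We have $F*L\simeq (-1)^*\Phi(\scrI_Y)[e+1]$. The complex $\Phi(\scrO_Y)[e]$ sits in degrees $\leq 0$, and $\Phi(\scrO_A)[e+1]\simeq \bbC_0[-d-1]$ for the skyscraper sheaf $\bbC_0$ at the origin. So we get a triangle
\[
 \scrH^0(F*L) \;\longrightarrow\; F*L \;\longrightarrow\; \bbC_0[-d-1].
\]
Taking fibers gives (1). For (2) apply \eqref{eq:level2} to $Y$ in negative degrees, which shows that $H^j(A,\scrI_X\otimes P)=0$ for $j\leq d$.

For (3) note that the above triangle is a truncation, hence equivariant for $\iota$. Let $\fm$ be the maximal ideal of the origin. On the fiber at the origin we get an epimorphism and an isomorphism
\[
 H^0(A,\scrI_X\otimes L^2) \twoheadrightarrow \textstyle\bigwedge^{d+1}(\fm/\fm^2)\otimes \chi
 \quad \textnormal{and} \quad
 H^1(A,\scrI_X\otimes L^2) \simeq \bigwedge^{d}(\fm/\fm^2)\otimes \chi
\]
with the same character $\chi$ of $\langle \iota\rangle$. All sections of $L^2$ are even, so $H^1(A,\scrI_X\otimes L^2)$ is odd of dimension $\binom{g}{d}$. This space is the quotient $H^0(X,L^2)/R$. By (2) the isomorphism $\omega_X\simeq L^2|_X$ is unique up to a scalar, hence equivariant up to a sign. So $R$ is one of the two eigenspaces in $H^0(X,\omega_X)$, and the other one has dimension $\binom{g}{d}$.

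Again by (2), the equivariant map $H^0(X,\omega_X)\to H^d(A,\scrO_A)^\vee$ is surjective. It kills $R$ because $H^d(A,L^2)=0$. Hence it is bijective on the other eigenspace, whose eigenvalue must then be $(-1)^d$. \qed

\subsection{How to recognize dual pairs}

In practice it suffices to check the duality on a large open subset.

\begin{lem} \label{lem:cone}
If there is a morphism $t:K[d+1]\to L$ which is an isomorphism outside a closed subset of codimension $\geq d+2$, then $X$ belongs to a dual pair.
\end{lem}

{\em Proof.} Locally the cone of $t$ is a complex of vector bundles in degrees $-d-2,\dots,0$. By the acyclicity lemma it is a resolution of its top cohomology sheaf, which has the form $L\otimes \scrO_Y$. So $K[d+1]\simeq \scrI_Y\otimes L$, and every component of $Y$ has codimension exactly $d+2$. If $Y$ were empty, we would get $F\simeq L^{-1}[c-1]$, which is absurd. \qed

\begin{cor} \label{cor:recognize}
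Let $X$ be Gorenstein of pure dimension $d\geq 1$ with $\omega_X\simeq L^2|_X$. Suppose that for all $a$ outside a closed subset of codimension $\geq d+2$ we have
\[
 \vartheta_a|_X\neq 0 \quad \textnormal{\em and} \quad \sum_i h^i(X,M\otimes P_a)=2.
\]
Then $X$ belongs to a dual pair.
\end{cor}

{\em Proof.} The dual of $L\to M$ gives a morphism $M\simeq \omega_X\otimes L^{-1}\to L^{-1}[c]$. It factors over $F[1]$ since $H^c(A,L^{-2})=0$, and applying $\Phi$ we get $t:K[d+1]\to L$. If $a$ and $-a$ lie outside the given subset, the fiber of $K$ at $a$ is one-dimensional. Moreover $t$ is nonzero on this fiber, because $H^d(X,M\otimes P_a)\to H^g(A,L^{-1}\otimes P_a)$ is dual to the restriction of $\vartheta_{-a}$ to $X$. So lemma~\ref{lem:cone} applies. \qed

\begin{ex} \label{ex:codim2}
If $(X,Y)$ is a dual pair with $d=g-2$, then $Y$ has length two by proposition~\ref{prop:duality}. So $X=V(Y)$ is the intersection of two possibly infinitely near translates of $\Theta$.
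\end{ex}

\begin{ex}
Let $A$ be the Jacobian of a nonhyperelliptic curve $C$ of genus $g\geq 4$ and $X=C-C$. The difference map $\delta:C\times C\to X$ contracts the diagonal $\Delta$ and is an isomorphism elsewhere. By Max Noether's theorem and the theorem on formal functions, $X$ is normal and its tangent cone at the origin is the cone over the canonical curve. So $X$ is Gorenstein, and $R^1\delta_*\scrO$ has length $h^1(\scrO_C)+h^1(\omega_C)=g+1$. The translates of $L$ pull back to the bundles
\[
 \bigl(\xi\boxtimes (\omega_C\otimes \xi^{-1})\bigr)(\Delta) \quad \textnormal{with} \quad \xi\in \Pic^{g-1}(C),
\]
which have Euler characteristic $1-g$. Hence $\omega_X\simeq L^2|_X$ and $\chi(M)=2$. If $h^0(\xi)\leq 1$, then $X$ is not contained in the corresponding translate of $\Theta$, and the above bundle has only one section up to scalars: For $h^0(\xi)=0$ restrict to $\Delta$, and for $h^0(\xi)=1$ note that the residue theorem excludes a pole along $\Delta$. By Serre duality corollary~\ref{cor:recognize} applies, with the closed subset $\Sing(\Theta)$. So $C-C$ is del Pezzo.
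\end{ex}

\section{Convolution and differential operators} \label{sec:convolution}

We now come to the proof of the main theorem. In this section $(A,\Theta)$ is indecomposable and $X\subset A$ is a subvariety of dimension $1\leq d\leq g-2$ such that $S=S(X)$ is finite. We denote by $\omega_X=\scrExt^c(\scrO_X,\scrO_A)$ its dualizing sheaf, which is torsion free of rank one.

\subsection{The finite part of the convolution}

By base change, the truncation $T=\tau_{\geq 1}(F*L)$ is supported on $S$ and sits in degrees $1,\dots,d+1$. Its top cohomology sheaf $T'=\scrH^{d+1}(T)$ satisfies
\begin{equation} \label{eq:top}
 (T'\otimes_{\scrO_A} \bbC_z)^\vee \;\simeq\; H^{d+1}(A,\scrI_X\otimes L_z)^\vee \;\simeq\; H^d(X,L_z)^\vee \;\simeq\; H^0(X,\omega_X\otimes L_z^{-1}),
\end{equation}
where on the left we mean the ordinary fiber. The dual $\bbD T$ sits in degrees $\geq c-1$. We put
\[
 N \;=\; \scrH^{c-1}(\bbD T) \;=\; \scrExt^g(T',\scrO_A).
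\]
Submodules of $N$ correspond to quotients of $T'$ of the same length. Let $i:F\to L$ and $f:L\to M$ be the natural maps. The next lemma is the argument of~\cite{MP,HJ}, where it is used in the case $T=0$.

\begin{lem} \label{lem:swap}
The morphism $\id*f:F*L\to F*M$ factors over a morphism $u:T\to F*M$.
\end{lem}

{\em Proof.} The vector bundle $L*L$ is simple, as its transform is a line bundle. The involution that exchanges the two factors fixes the section $\vartheta_0\boxtimes \vartheta_0$, so it is the identity. Hence $\id*f:L*L\to L*M$ is the composite of $f*\id$ with the isomorphism $M*L\simeq L*M$. Since $f\circ i=0$, it follows that $i*f:F*L\to L*M$ vanishes. But $\scrH^0(F*M)\to \scrH^0(L*M)$ is injective, so the map $\scrH^0(F*L)\to \scrH^0(F*M)$ is zero. As $F*M$ sits in degrees $\geq 0$, the claim follows. \qed

\subsection{Varying the point of evaluation}

Let $\mu:A\times X\to A$ be the addition, a smooth morphism. By adjunction $u$ gives a morphism $\mu^*T\to p_1^*F\otimes p_2^*M$ of perfect complexes on $A\times X$. We dualize it and take cohomology in degree $c-1$. Since $\scrExt^{c-1}(F,\scrO_A)=\omega_X\otimes L^{-1}$, the result is a homomorphism of sheaves
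\[
 \varphi: \quad p_1^*(\omega_X\otimes L^{-1})\otimes p_2^*M^{-1} \;\longrightarrow\; \mu^*N
 \qquad \textnormal{on } A\times X.
\]
All cohomology sheaves involved are flat over $X$, so this construction commutes with the restriction to $A\times \{p\}$ for $p\in X$. One should think of $\varphi$ as a differential operator from a twist of $\omega_X$ to a trivial bundle on $X$. It controls $K$ over the nonempty open subset $\Omega=A\setminus V(X)$:

\begin{lem} \label{lem:split}
Let $N'\subseteq N$ be a submodule such that $\varphi$ takes values in $\mu^*N'$. Let $T'\twoheadrightarrow Q$ be the corresponding quotient and $s:F*L\to Q[-d-1]$ the induced morphism. Then locally on $\Omega$ the morphism
\[
 \Phi(s): \quad K\otimes L^{-1} \;\longrightarrow\; \Phi(Q)[-d-1]
\]
has a left inverse.
\end{lem}

{\em Proof.} Let $U\subset X$ be the dense open subset of all $p$ with $(S-p)\cap \Sing(X)=\varnothing$. Take $p\in U$ and denote by $F_p\simeq F*(L|_p)$ the translate of $F$ by $p$. Composing $u$ with the evaluation $M\to L|_p$ we get $u_p:T\to F_p$.

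The dual $\bbD u_p:\bbD F_p\to \bbD T$ factors over $\tau_{\geq c-1}\bbD F_p$. In a neighborhood of $S$ the variety $X+p$ is smooth or empty, so there this truncation is a sheaf in degree $c-1$. As $\bbD T$ is supported on $S$ and sits in degrees $\geq c-1$, the morphism $\bbD u_p$ then factors over the image of $\scrH^{c-1}(\bbD u_p)$ in $N$, placed in degree $c-1$. Up to a translation this last map is the restriction of $\varphi$ to $A\times \{p\}$, so its image lies in $N'$. Dualizing back, we see that the evaluation
\[
 F*L \;\longrightarrow\; F*(L|_p)
\]
factors over $s$. The transform of this evaluation is the tensor product of $\id_K$ with a homomorphism of line bundles that vanishes precisely on $\Theta-p$. So $\Phi(s)$ has a left inverse outside $\Theta-p$. Now use that $V(X)=\bigcap_{p\in U}(\Theta-p)$ as a set. \qed

\medskip

Taking $N'=N$ we see that $K[d+1]$ restricts on $\Omega$ to a vector bundle. Let $r$ denote its rank. The following argument is taken from~\cite{MP}.

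\begin{lem} \label{lem:gv}
If $r=0$, then $X$ is a generic vanishing subscheme.
\end{lem}

{\em Proof.} In this case $K$ is supported on $V(X)$. Since $\ch_{g-d-1}(M)=0$, we have $\ch_{d+1}(K)=\pm\theta_{d+1}$. So $\theta_{d+1}$ is a rational combination of classes of subvarieties $Z\subseteq V(X)$ of dimension $g-d-1$. Its Pontryagin product with $[X]$ is nonzero, so for one of these subvarieties $X+Z$ is a divisor, which must be $\Theta$. Now $\Theta$ has rational singularities~\cite{EL}, hence its summand $X$ is geometrically nondegenerate by~\cite[th.~1]{SchDec}. Then $\dim(X+Z')=\min\{d+\dim Z',g\}$ for all subvarieties $Z'\subseteq A$ by~\cite[ch.~8]{DebarreTori}, so $V(X)$ has codimension $\geq d+1$. This proves the claim, since $H^j(A,F\otimes P_a)$ vanishes unless $j\leq d+1$ and $a\in V(X)$. \qed

\begin{lem} \label{lem:pic}
If $P_b|_X$ has a nonzero section, then $b=0$.
\end{lem}

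{\em Proof.} As $X$ is integral, $P_b|_X$ is then trivial. For $a\in \Omega$ we have $H^1(A,F\otimes P_a)=0$ because $d+1>1$, so $H^0(X,M\otimes P_a)$ is spanned by $\vartheta_a$. Hence for $a\in \Omega\cap(\Omega-b)$ the sections $\vartheta_a$ and $\vartheta_{a+b}$ have the same zeroes on $X$. The variety of all $(x,a)\in X\times A$ with $x+a\in \Theta$ is irreducible and surjects onto $A$. So its general point satisfies $x+a+b\in \Theta$. This means $\Theta+b=\Theta$, whence $b=0$. \qed

\subsection{The symbol}

The main step is to show that $\varphi$ is as small as possible.

\begin{prop} \label{prop:symbol}
If $r>0$, then $T'$ is supported at a single point $z$, and
\[
 X\;=\;z-X \quad \textnormal{\em and} \quad \omega_X\;\simeq\; L_z|_X.
\]
Moreover $\varphi$ takes values in $\mu^*N'$ for a submodule $N'\subseteq N$ of length one.
\end{prop}

{\em Proof.} By lemma~\ref{lem:split} we have $\varphi\neq 0$. Write $N$ as the sum of its stalks $N_z$ and pick $z$ such that the corresponding component $\varphi_z$ is nonzero. Let $\fm\subset \scrO_{A,z}$ be the maximal ideal. Put
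\[
 N^k=\{\,n\in N_z\mid \fm^{k+1}n=0\,\} \quad \textnormal{and} \quad \gr^k=N^k/N^{k-1},
 \quad \textnormal{where } N^{-1}=0.
\]
Let $k\geq 0$ be minimal such that $\varphi_z$ takes values in $\mu^*N^k$. We get a nonzero map to $\mu^*\gr^k=\gr^k\otimes_\bbC \scrO_\Delta$ for the integral scheme $\Delta=\{(z-p,p)\mid p\in X\}$. The source of $\varphi$ is supported on $X\times X$, so $\Delta\subseteq X\times X$ and $X=z-X$. Identifying $\Delta$ with $X$ via the first projection, we obtain a nonzero $\scrO_X$-linear map
\[
 \overline{\varphi}: \quad \omega_X\otimes L_z^{-1} \;\longrightarrow\; \gr^k\otimes_\bbC \scrO_X,
\]
the symbol of $\varphi_z$. It is injective since its source is torsion free of rank one.

Now $N_z\neq 0$, so by \eqref{eq:top} the source of $\overline{\varphi}$ has a nonzero global section. The image of this section is a constant vector $v\in \gr^k\setminus\{0\}$. So the image of $\overline{\varphi}$ is a sheaf of rank one which contains the subbundle $v\otimes \scrO_X$, and the two must be equal. Thus $\omega_X\simeq L_z|_X$. If $z'$ is any point in the support of $T'$, then \eqref{eq:top} gives a nonzero section of $P_{z'-z}|_X$, so $z'=z$ by lemma~\ref{lem:pic}. In particular $\varphi=\varphi_z$.

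It remains to show $k=0$, for then we can take $N'=\bbC v$. Since $\omega_X$ is ample, $X$ is not stable under a nonzero abelian subvariety. So no nonzero constant vector field is tangent to $X$, and the conormal spaces at the smooth points of $X$ span $H^0(A,\Omega^1_A)=\fm/\fm^2$. Suppose $k\geq 1$. Let $x\in X$ be a smooth point and put $p=z-x$. The restriction of $\varphi$ to $A\times\{p\}$ has as its image a submodule of $N^k$ which contains a lift of $v$ and is annihilated by the ideal of $X+p$ in $\scrO_{A,z}$. Hence under the multiplication
\[
 \fm/\fm^2\otimes \gr^k \;\longrightarrow\; \gr^{k-1}
\]
the conormal space to $X$ at $x$ annihilates $v$. Varying $x$, we see that $v$ is annihilated by all of $\fm/\fm^2$. Any lift $n\in N^k$ of $v$ then satisfies $\fm n\subseteq N^{k-2}$, so $n\in N^{k-1}$ and $v=0$, a contradiction. \qed

\subsection{The dimension of the theta dual}

We can now put the pieces together.

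\begin{thm} \label{thm:main}
Let $(A,\Theta)$ be indecomposable and $X\subset A$ a subvariety with $1\leq \dim X\leq g-2$. Then $S(X)$ is finite if and only if $X$ is a generic vanishing subscheme or a del Pezzo subscheme.
\end{thm}

{\em Proof.} All three conditions are invariant under translations of $X$. For generic vanishing subschemes $S(X)$ is empty~\cite{PP}, and for del Pezzo subschemes it is a point by proposition~\ref{prop:cohomology}.

Conversely, suppose that $S=S(X)$ is finite and that $X$ is not a generic vanishing subscheme. By lemma~\ref{lem:gv}, proposition~\ref{prop:symbol} applies to all translates of $X$. After a translation we may assume $\omega_X\simeq L^2|_X$, so that $z=0$ and $X=-X$. Lemma~\ref{lem:split} then gives $s:F*L\to \bbC_0[-d-1]$. Twisting and shifting its transform we get
\[
 t: \quad K[d+1] \;\longrightarrow\; L.
\]
Over $\Omega$ this embeds a vector bundle of rank $r>0$ as a subbundle, so there it is an isomorphism. Let $C$ be its cone and write $\scrH^0(C)=L\otimes \scrO_Y$. All cohomology sheaves of $C$ are supported on $V(X)$ and sit in degrees $\leq 0$.

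We claim that $Y=V(X)$ as a set. By construction $s$ is induced by a linear form $\ell$ on the space $H^d(X,L^2)$ in \eqref{eq:top}, which arises by restricting $F\boxtimes L$ to the antidiagonal. So on the degree zero cohomology of the fiber at $a$, the map $t$ is given by
\[
 H^{d+1}(A,F\otimes P_a) \;\simeq\; H^d(X,M\otimes P_a) \;\longrightarrow\; \bbC, \qquad \eta \;\mapsto\; \ell\bigl(\eta\cdot (-1)^*\vartheta_a\bigr).
\]
For $a\in V(X)$ this is zero, because $X=-X$. The claim follows.

By lemma~\ref{lem:cone} it only remains to show that $e=\dim V(X)$ is at most $g-d-2$. Suppose not, and let $y\in A\setminus (S\cup\{0\})$. Then $P_{-y}$ has no cohomology, so
\begin{align*}
 H^e(Y,P_{-y}) &\;\simeq\; H^e(A,C\otimes L^{-1}\otimes P_{-y}) \\
 &\;\simeq\; H^{e+d+2}(A,K\otimes L^{-1}\otimes P_{-y}) \\
 &\;\simeq\; H^{e+d+2-g}(A,\scrI_X\otimes L_y) \;=\; 0.
\end{align*}
Here the first step uses that the support of $C$ has dimension $e$, and the last line uses \eqref{eq:level2} and $e+d+2-g>0$. Let $\nu:Z\to A$ be a resolution of an $e$-dimensional component of $Y$. By duality $H^0(A,\nu_*\omega_Z\otimes P)=0$ for all but finitely many $P\in \Pic^0(A)$. By the generic vanishing theorem, the higher cohomology of $\nu_*\omega_Z\otimes P$ vanishes whenever $H^0$ does~\cite{Hacon}. So $\Phi(\nu_*\omega_Z)$ has finite support, and $\nu_*\omega_Z$ is a nonzero homogeneous vector bundle. This is impossible since $Y\neq A$. \qed

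\section{Curves and surfaces}

We now look at the two lowest positive dimensions, and hence by duality at codimensions three and four. In both cases the key is the sign in proposition~\ref{prop:cohomology}.

\subsection{Prym varieties}

Let $\iota$ be an involution on a projective curve $C$, possibly singular or nonreduced. We say that $(A,\Theta)$ is the {\em Prym variety} of $(C,\iota)$ if $A$ is isomorphic to the identity component of $\{\xi\in \Pic^0(C)\mid \iota^*\xi\simeq \xi^{-1}\}$ in such a way that the theta bundle, the inverse of the determinant of cohomology, restricts to the class~$2\theta$. For free involutions on smooth curves this is the classical notion~\cite{Mumford}.

\begin{thm} \label{thm:prym}
Let $(A,\Theta)$ be indecomposable with $g\geq 4$.
\begin{enumerate}
\item If $S(X)$ is finite and nonempty for a subvariety $X\subset A$ of dimension $1$ or $g-3$, then $(A,\Theta)$ is the Prym variety of an involution on a connected Gorenstein curve of arithmetic genus $2g+1$. This curve is a translate of $X$ respectively $V(X)$, and if it is smooth, the involution is free.
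\item If $(A,\Theta)$ is the Prym variety of a free involution on a smooth nonhyperelliptic curve, then the Abel--Prym curve and its theta dual are del Pezzo subschemes.
\end{enumerate}
\end{thm}

{\em Proof.} (1) By theorem~\ref{thm:main} and proposition~\ref{prop:duality}, a translate $C$ of $X$ respectively $V(X)$ is a curve in a dual pair. It is Gorenstein, stable under $\iota=-1$, and satisfies $\deg \omega_C=2\theta\cdot 2\theta_{g-1}=4g$. Part (2) of proposition~\ref{prop:cohomology} shows that $h^0(\scrO_C)=1$, so the arithmetic genus is $2g+1$, and that $\Pic^0(A)\to \Pic^0(C)$ is injective. By part (3) the anti-invariant part of $H^1(C,\scrO_C)$ is $H^1(A,\scrO_A)$. So the image of $\Pic^0(A)\simeq A$ is the required identity component. The theta bundle restricts to the class $-c_1(\Phi(\scrO_C))=2\theta$. If $C$ is smooth, then $C/\iota$ has genus $g+1$, so $\iota$ is free by the Riemann--Hurwitz formula.

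(2) Let $\pi:C\to C_0$ be the \'etale double cover. We use the standard description in~\cite{Mumford} and \cite[ch.~12]{BL}, compare also~\cite{CMLV}. The line bundles on $C$ with norm $\omega_{C_0}$ form two torsors $P^+$ and $P^-$ under $A$, on which $h^0$ is even respectively odd, and the theta divisor is the locus $h^0>0$ in $P^+$. The translates of the Abel--Prym curve are the images of the embeddings
\[
 C\;\hookrightarrow\; P^+, \quad x\mapsto \xi(x-\iota x) \qquad \textnormal{for } \xi\in P^-,
\]
and the theta bundle pulls back to $\iota^*\xi$. Since $\xi\otimes \iota^*\xi\simeq \omega_C$, we can place $C\subset A$ so that $\omega_C\simeq L^2|_C$. If $h^0(\xi)\geq 3$, the image of the embedding lies in the theta divisor. So for $a\notin V(C)$ we have $h^0(C,L\otimes P_a)=h^1(C,L\otimes P_a)=1$. If $V(C)$ contained a subvariety $Z$ of dimension $g-2$, then $\Theta=C+Z$, and $C$ would have genus $g$ by~\cite{SchCurve}. Hence $V(C)$ has codimension $\geq 3$, and corollary~\ref{cor:recognize} applies. \qed

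\subsection{Smooth surfaces}

The surfaces $C-C$ are singular del Pezzo subschemes in every dimension $g\geq 4$. For smooth surfaces the situation is quite different.

\begin{thm} \label{thm:surface}
Let $(X,Y)$ be a dual pair where $X$ is a smooth surface. Then $g\leq 10$ and
\[
 q(X)=g, \qquad p_g(X)=g^2+1, \qquad K_X^2=8g(g-1).
\]
The involution $\iota=-1$ acts freely on $X$. All classes from $H^2(A,\bbZ)$ descend to $Z=X/\iota$, and their orthogonal complement in $H^2(Z,\bbZ)/\mathrm{torsion}$ is isomorphic to the orthogonal complement of a sublattice $A_{g-2}(-1)\subseteq E_8(-1)$.
\end{thm}

{\em Proof.} By proposition~\ref{prop:duality} we have $(M^2)=2g(g-1)$, $\chi(M)=2$ and $\omega_X\simeq M^{\otimes 2}$. So $K_X^2=8g(g-1)$, and Riemann--Roch gives $\chi(\scrO_X)=g^2-g+2$. Proposition~\ref{prop:cohomology} shows $q=g$, whence $p_g=g^2+1$.

The same proposition shows that the sections of $\omega_X$ coming from $H^0(A,L^2)$ are anti-invariant. They have no common zero. But at a fixed point $\iota$ would act by $-1$ on the tangent space and trivially on the fiber of $\omega_X$, so all anti-invariant forms would vanish there. Hence $\iota$ is free. The quotient $Z$ has $p_g(Z)=h^2(\scrO_A)=\binom{g}{2}$.

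Now consider the unimodular lattice $H=H^2(Z,\bbZ)/\mathrm{torsion}$. Every class in $H^2(A,\bbZ)$ is the Chern class of an $\iota$-equivariant topological line bundle, as one sees by pulling back from real two-dimensional tori. So we get a map $H^2(A,\bbZ)\to H$, $\alpha\mapsto \overline{\alpha}$ with
\[
 \overline{\alpha}\cdot \overline{\beta} \;=\; \tfrac{1}{2}\,\alpha\cdot \beta\cdot [X] \;=\; \alpha\cdot \beta\cdot \theta_{g-2}.
\]
The canonical class of $Z$ is $2\overline{\theta}$ in $H$, so $H$ is even. Its positive index is $2p_g(Z)+1=g(g-1)+1$, and its signature is
\[
 \tfrac{1}{2}\,\bigl(K_X^2-8\chi(\scrO_X)\bigr) \;=\; -8.
\]
On the other hand, let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis of $H^1(A,\bbZ)$ and put $e_i=a_ib_i$, so that $\theta=\sum e_i$. For each pair $i<j$ the four classes $a_ia_j$, $a_ib_j$, $b_ia_j$, $b_ib_j$ span two hyperbolic planes $U$ for the above form, and these split off orthogonally. On the remaining classes we have $\overline{e}_i\cdot \overline{e}_j=1-\delta_{ij}$. Here $\overline{e}_1,\overline{e}_2$ span one more hyperbolic plane, and the classes $\overline{e}_k-\overline{e}_1-\overline{e}_2$ for $k\geq 3$ span a copy of $A_{g-2}(-1)$ orthogonal to it. Hence
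\[
 U^{\,g(g-1)+1}\oplus A_{g-2}(-1) \;\subseteq\; H.
\]
The orthogonal complement of the hyperbolic planes in $H$ is even, unimodular and negative definite of rank eight, so it is $E_8(-1)$. In particular $g-2\leq 8$. \qed

\section{Log canonical centres}

Finally we explain how subvarieties with finite $S(X)$ arise from singular divisors.

\subsection{Finiteness on simple abelian varieties}

Let us say that a coherent sheaf $G$ on $A$ has {\em finite defect} if $G\otimes P$ has higher cohomology for only finitely many $P\in \Pic^0(A)$. This property is stable under extensions and direct summands.

\begin{lem} \label{lem:lc}
Let $A$ be simple and $D\equiv 2\Theta$ an effective $\bbQ$-divisor such that $(A,D)$ is log canonical. Then $S(W)$ is finite for every log canonical centre $W$.
\end{lem}

{\em Proof.} For any morphism $h:Z\to A$ from a smooth projective variety, the higher cohomological support loci of $R^jh_*\omega_Z$ are proper subsets of $\Pic^0(A)$ by~\cite{Hacon}, and they are finite unions of translates of abelian subvarieties by~\cite{GL,HP}. Since $A$ is simple, these sheaves have finite defect.

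The same then holds for $h_*\omega_Z(E)$ if $E\subset Z$ is a reduced simple normal crossing divisor. Indeed, the weight spectral sequence for the direct image of the mixed Hodge module $\omega_Z(*E)$ degenerates at $E_2$, and its $E_1$-terms are semisimple~\cite{Saito}. Passing to the lowest Hodge piece, we get a filtration on $h_*\omega_Z(E)$ whose graded pieces are direct summands of higher direct images of the canonical bundles of disjoint unions of strata of $(Z,E)$; see~\cite{FFS}.

After a translation we may assume $D\sim_\bbQ 2\Theta$. Take a log resolution $\rho:A'\to A$ and write $K_{A'}+B=\rho^*D$. Decompose $B=B_1+B_2+B_3$, where $B_3$ has coefficients $<1$, where $B_1+B_2$ is reduced, and where $B_1$ consists of those components with coefficient one that map into $W$. We choose $\rho$ so that $\rho(B_1)=W$. The divisor $-\lfloor B_3\rfloor$ is effective and exceptional, so
\[
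 \scrI_W(2\Theta) \;=\; \rho_*\scrO_{A'}(G) \quad \textnormal{for} \quad
 G \;=\; 2\rho^*\Theta-\lfloor B_3\rfloor-B_1 \;\sim_\bbQ\; K_{A'}+\{B_3\}+B_2.
\]
Resolving the cyclic cover defined by $\{B_3\}$, we get a generically finite morphism $\pi:Z\to A'$ such that $E=\pi^*B_2$ is a reduced simple normal crossing divisor and $\scrO_{A'}(G)$ is a direct summand of $\pi_*\omega_Z(E)$. Hence $\scrI_W(2\Theta)$ has finite defect. \qed

\subsection{The class of a centre}

For the last statement below we use a theorem of Engel and Schreieder~\cite{ES}: On a very general ppav and for $k<g$, any integer $n$ such that $n\,\theta_k$ is algebraic is divisible by all primes $p\leq (k+1)/2$.

\begin{cor} \label{cor:lc}
In the situation of lemma~\ref{lem:lc}, every log canonical centre $W$ of dimension $1\leq d\leq g-2$ is a generic vanishing subscheme of class $\theta_{g-d}$ or a del Pezzo subscheme of class $2\,\theta_{g-d}$. If $(A,\Theta)$ is very general with $g\geq 7$, then any such $W$ is an intersection of two possibly infinitely near translates of $\Theta$.
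\end{cor}

{\em Proof.} The first claim follows from theorem~\ref{thm:main}. For the classes see proposition~\ref{prop:duality} and, in the generic vanishing case, \cite{PP,MP,HJ}.

Now let $(A,\Theta)$ be very general with $g\geq 7$. If $W$ were a generic vanishing subscheme, then $W$ and $V(W)$ would have minimal class and codimensions $<g$ with sum $g+1$. One of these is at least three, which is excluded by the prime $p=2$. If $W$ were del Pezzo with $d\leq g-3$, then $W$ and $V(W)$ would have twice the minimal class and codimensions $<g$ with sum $g+2$. One of these is at least five, which is excluded by the prime $p=3$. So $W$ is del Pezzo with $d=g-2$, and example~\ref{ex:codim2} applies. \qed

\end{document}
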